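\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{nosep,leftmargin=1.8em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hd}{\dim_{\mathrm H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}

\begin{document}

\begin{center}
{\LARGE\bfseries Stable intervals and a complete classification\\[0.12em]
of two-set radial projections\par}
\vspace{0.4em}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
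\end{center}

\begin{abstract}
We decide, for every pair of Cantor sets with consecutive digits and every
observer, whether the radial image of their product is null, meagre of
positive length, or has interior. The answer never depends on the observer.
For multiplicatively independent bases, interior occurs exactly on the thick
side of Yuuki's boundary. For dependent bases, it occurs exactly when the
product has dimension greater than one. The dependent case follows from a
projection theorem for planar sets generated by homotheties of a common
ratio with the open set condition. If the dimension exceeds one, then, outside
a set of slopes of dimension less than one, the natural measure projects to a
H\"older continuous density and the set projects onto a set containing an
interval that persists under perturbation. This proves the planar single-base
case of a conjecture of Yu, and a form of the Palis conjecture in which only
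the relative scale of the two Cantor sets varies.
\end{abstract}

\section{Introduction and main results}

Given a base \(a\geq3\) and \(D\subset\{0,\ldots,a-1\}\), let \(K_{a,D}\)
be the set of sums \(\sum_{j\geq1}u_ja^{-j}\) with all \(u_j\in D\). When
\(D=\{0,\ldots,m\}\) with \(1\leq m\leq a-2\), we write \(K_{a,m}\) and set
\(c_a=m/(a-1)\). A second set \(K_{b,n}\) has \(c_b=n/(b-1)\). The radial
image of \(P\subset\R^2\) from an observer \(O\) is
\[
 \Pi_O(P)=\left\{\frac{z-O}{|z-O|}:z\in P\setminus\{O\}\right\}.
\]

Yuuki \cite[Theorem~1.1]{Yuuki} proved, using \cite{Astels}, that
\(\Pi_O(K_{a,m}\times K_{b,n})\) has nonempty interior for every \(O\) when
\(c_a+c_b\geq1\). For independent bases with \(c_a+c_b<1\), the same theorem
gives nowhere-dense images from an unbounded open set of observers and from
certain rational ones. That paper leaves open the remaining observers, and the
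whole range \(c_a+c_b<1\) for dependent bases. We settle both.

\begin{theorem}[Classification]\label{thm:main}
Let \(P=K_{a,m}\times K_{b,n}\) and
\[
 d=\Hd P=\frac{\log(m+1)}{\log a}+\frac{\log(n+1)}{\log b}.
\]
The following hold for every \(O\in\R^2\).
\begin{enumerate}[label=(\roman*)]
\item If \(d\leq1\), then \(\Pi_O(P)\) has length zero.
\item If \(d>1\), and either \(\log a/\log b\in\Q\) or \(c_a+c_b\geq1\),
then \(\Pi_O(P)\) has nonempty interior.
\item If \(d>1\), \(\log a/\log b\notin\Q\) and \(c_a+c_b<1\), then
\(\Pi_O(P)\) is meagre and has positive length. It is compact and nowhere
dense when \(O\notin P\).
\end{enumerate}
\end{theorem}

Other consecutive digit blocks give translates of these sets, so they are
covered as well. As an example, every observer sees an arc in
\(K_{4,1}\times K_{8,2}\). No observer sees one in
\(K_{4,1}\times K_{7,2}\), whose second factor is thicker and has larger
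dimension.

Most of the work concerns dependent bases, and there the shape of the digit
sets plays no role. Call \(P\subset\R^2\) a \emph{homothetic set} if it is the
attractor of finitely many maps
\[
 z\longmapsto (z+\omega)/A,\qquad \omega\in\Omega\subset\R^2,
\]
with a common real \(A>1\), satisfying the open set condition. Its dimension
is \(d=\log|\Omega|/\log A\), and its natural measure \(\mu\) gives the maps
equal weights. Put \(\pi_\rho(x,y)=y-\rho x\) and \(\mu_\rho=\pi_\rho\mu\).

\begin{theorem}[Stable intervals]\label{thm:stable}
Let \(P\) be a homothetic set of dimension \(d>1\). There is
\(\cE\subset\R\) with \(\Hd\cE\leq1-(d-1)/20\) such that, for each
\(\rho\notin\cE\):
\begin{enumerate}[label=(\roman*)]
\item \(\mu_\rho\) has a H\"older continuous density;
\item some nondegenerate interval lies in \(\pi_{\rho'}(P)\) for all \(\rho'\)
near \(\rho\);
\item if \(\Phi\) is a real \(C^1\) function on a neighbourhood \(V\) of
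\(z_0\in P\), and \(\nabla\Phi(z_0)\) is a nonzero multiple of \((-\rho,1)\),
then \(\Phi(P\cap V)\) has nonempty interior.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:all}
Let \(P\) be a homothetic set of dimension greater than one. For every
\(O\in\R^2\), each of
\[
 \Pi_O(P),\qquad \{|z-O|:z\in P\},\qquad \{xy:(x,y)\in P\}
\]
has nonempty interior.
\end{corollary}

Suppose \(K,L\subset\R\) are self-similar with the open set condition and
uniform, multiplicatively dependent contraction ratios. After iterating the two
systems, \(K\times L\) is homothetic. So the planar case of
\cite[Conjecture~2.1]{YuRadial}, disproved in \cite{Yuuki}, becomes true when
independence of the ratios is replaced by dependence. Also, if
\(\Hd K+\Hd L>1\), then \(L-\rho K\) contains an interval for an open dense set
of \(\rho\) of full measure. This is a statement of Palis type. Moreira and
Yoccoz \cite{MY} proved the generic statement for nonlinear Cantor sets, and
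Takahashi \cite{Tak} created intervals in the homogeneous affine class by
perturbing the sets themselves.

Yu conjectured part (i) of Theorem~\ref{thm:stable}, with continuity in place
of H\"older continuity and for almost every slope, for missing-digit measures
\cite[\S1.2]{YuAC}. He proved it when the Fourier \(l^1\)-dimension exceeds
one. In the full range \(d>1\), typical projections were known to have \(L^q\)
densities \cite{ShS,Sh}, which does not give interior. Corollary~\ref{cor:all}
also shows that \(K\cdot K\) contains an interval for every missing-digit set
with \(\Hd K>1/2\), whereas \cite[Proposition~6.1]{Yuuki} asks for
\(l^1\)-dimension above \(3/4\). In particular, all the self-products in
\cite[Theorem~1.3]{Yuuki} contain intervals. Positive length of radial images
was obtained under stronger dimension hypotheses in \cite{YuAC,BY}.
Proposition~\ref{prop:length} and Corollary~\ref{cor:all} together prove the
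positive-measure assertion of \cite[Conjecture~4.2]{YuRadial} in the plane.

The proof of Theorem~\ref{thm:stable} averages over one new block of digits of
the slope at a time. Such a block changes the phases with which the cylinders
along a line contribute to a high-frequency piece of \(\mu_\rho\). The
positions of those cylinders have almost flat iterated sumsets, so very few
choices of the block avoid cancellation. The resulting moment bound says,
roughly, that the lines without cancellation form a set of dimension at most
one. A single such line would force many parallel ones, so most slopes have
none. The digit-by-digit count is in the spirit of the Erd\H{o}s--Kahane
argument \cite{PSS}. The main external input is Shmerkin's Frostman
estimate \cite{Sh}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and slices}

In this section and in Sections~\ref{sec:moments}--\ref{sec:stable}, \(P\) is
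homothetic of dimension \(1+s\), with \(0<s\leq1\). After a dilation,
\(|\omega|\leq A-1\) on \(\Omega\), so \(P\) lies in the closed unit disc. Put
\[
 \Omega_N=\Bigl\{\sum_{j=1}^NA^{N-j}\omega_j:\omega_j\in\Omega\Bigr\},
 \qquad\text{so that}\qquad
 P=\bigcup_{\omega\in\Omega_N}A^{-N}(\omega+P).
\]
We write \(\omega=(x,y)\) for points of \(\Omega_N\); they satisfy
\(|\omega|\leq A^N-1\). By the open set condition, distinct words of length
\(N\) give points at distance at least \(c_0>0\), independently of \(N\). In
particular \(|\Omega_N|=A^{N(1+s)}\).

Let \(\cD_\tau\) be the set of \(\rho\) for which there is \(c>0\) with
\[
 |\pi_\rho(\omega-\omega')|\geq cA^{-\tau N}
 \qquad\text{for all \(N\) and all distinct }\omega,\omega'\in\Omega_N,
\]
and let \(\cD=\bigcup_{\tau>0}\cD_\tau\). There are at most \(A^{4N}\)
differences \(\omega-\omega'\). For large \(N\) and \(\rho\) in a bounded
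range, each satisfies \(|\pi_\rho(\omega-\omega')|<A^{-\tau N}\) only on an
interval of length \(O(A^{-\tau N})\). Only countably many slopes annihilate a
difference. Hence
\begin{equation}\label{eq:dioph}
 \Hd(\R\setminus\cD_\tau)\leq4/\tau,\qquad \Hd(\R\setminus\cD)=0.
\end{equation}

We use the following form of \cite[Theorem~6.2 and Lemma~1.7]{Sh}. Let
\(0<\lambda<1\), and let \(E\subset\R\) be finite with \(\lambda|E|>1\).
Suppose that, for some \(\tau\) and infinitely many \(N\), the \(|E|^N\) sums
\(\sum_{j<N}\lambda^jt_j\), \(t_j\in E\), are distinct and
\(\lambda^{\tau N}\)-separated. Then the equal-weight self-similar measure
satisfies a Frostman condition with every exponent less than one. For
\(\rho\in\cD\) and \(\eta>0\), this gives
\begin{equation}\label{eq:frostman}
 \mu_\rho(B(t,\delta))\leq C_{\rho,\eta}\,\delta^{1-\eta}
 \qquad(t\in\R,\ 0<\delta\leq1).
\end{equation}

A \emph{slice} is a set
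\[
 W_N(\rho,v,M)=\{\omega\in\Omega_N:|\pi_\rho\omega-v|\leq M\}.
\]
The cylinders indexed by this set have mass \(A^{-N(1+s)}\) each, and project
into a single interval of length \(O(A^{-N})\). Thus
\begin{equation}\label{eq:count}
 |W_N(\rho,v,M)|\leq C_{\rho,M,\eta}\,A^{N(s+\eta)}\qquad(\rho\in\cD).
\end{equation}

Call a family of finite subsets of \(\Z\) \emph{\(s\)-regular} if for each
\(\eta>0\) there is \(C_\eta\) with the following property. For
\(1\leq L_1\leq L_2\), the part of any member lying in an interval of length
\(L_2\) can be covered by \(C_\eta(L_2/L_1)^{s+\eta}\) intervals of length
\(L_1\).

\begin{lemma}[Regularity of slices]\label{lem:slices}
Fix \(\rho\in\cD\) and \(M\). The map \((x,y)\mapsto\lfloor x\rfloor\) has
uniformly bounded multiplicity on the slices \(W_N(\rho,v,M)\), and their images
form an \(s\)-regular family.
\end{lemma}

\begin{proof}
Points of a slice with \(x\) in an interval of length \(L\geq1\) lie in a disc
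of radius \(O(L)\). With \(L=1\), separation gives the first claim. For the
second, it is enough to take \(L_i=A^{j_i}\) with \(0\leq j_1\leq j_2\leq N\).
Split the word as
\[
 \omega=A^{j_2}\omega'+A^{j_1}\omega''+\omega''',\qquad
 \omega'\in\Omega_{N-j_2},\quad\omega''\in\Omega_{j_2-j_1},\quad
 \omega'''\in\Omega_{j_1}.
\]
Separation leaves \(O(1)\) choices of \(\omega'\). Given \(\omega'\), the word
\(\omega''\) lies in a slice of bounded width, which is counted by
\eqref{eq:count}. Finally, \(|\omega'''|\leq L_1\).
\end{proof}

\subsection{Slope coordinates and band-limited functions}

For \(O=(X,Y)\), put \(\Phi_O(x,y)=(y-Y)/(x-X)\). On either side of the line
\(x=X\), this is a smooth coordinate for the direction from \(O\). The next
lemma follows an observation in \cite[\S2]{YuAC}.

\begin{lemma}[Visible slopes]\label{lem:visible}
Let \(O\in\R^2\), and let \(\mathcal F\subset\R\) have Hausdorff dimension less
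than one. For \(\mu\)-almost every \(z\), the slope \(\Phi_O(z)\) is defined and
lies outside \(\mathcal F\).
\end{lemma}

\begin{proof}
A strip of bounded width contains \(O(A^N)\) points of \(\Omega_N\). Hence the
\(\delta\)-neighbourhood of a line has \(\mu\)-measure \(O(\delta^s)\), and
\(\nu=\Phi_O\mu\) is defined. Moreover,
\begin{equation}\label{eq:radial}
 \nu(B(\rho,\delta))\leq\mu_\rho\bigl(B(\pi_\rho O,(1+|X|)\delta)\bigr).
\end{equation}
So the lower local dimension of \(\nu\) is at least \(s\) everywhere, and
\(\nu(\R\setminus\cD)=0\) by \eqref{eq:dioph}. On \(\cD\), the lower local
dimension is at least one by \eqref{eq:frostman}. Therefore
\(\nu(\mathcal F)=0\).
\end{proof}

Write \(e(t)=e^{2\pi it}\). The \emph{spectrum} of \(h\) is the support of
\(\widehat h\). If it lies in \([-\lambda,\lambda]\), Bernstein's inequality
gives \(\|h'\|_q\leq2\pi\lambda\|h\|_q\). For a \(C^1\) function on an interval
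\(J\), we have
\begin{equation}\label{eq:sobolev}
 \sup_J|g|\leq\frac1{|J|}\int_J\bigl(|g|+|J|\,|g'|\bigr).
\end{equation}
Combining the two on disjoint intervals shows that, for such \(h\) and any
\((c/\lambda)\)-separated points \(t_i\),
\begin{equation}\label{eq:sampling}
 \sum_i|h(t_i)|^q\leq C_{c,q}\,\lambda\|h\|_q^q.
\end{equation}

\section{A modular obstruction for every observer}\label{sec:modular}

The digit-tail obstruction of \cite{Yuuki} works when the observer is far from
the product compared with its size. We apply it to small pieces of the product,
for which this is automatic.

\begin{proposition}[Local obstruction]\label{prop:obstruction}
Let \(K=K_{a,D}\) and \(L=K_{b,D'}\), with \(\log a/\log b\notin\Q\). Suppose
that neither \(L-K\) nor \(L+K\) covers \(\R/\Z\). Then \(\Pi_O(K\times L)\) is
meagre for every \(O\). It is compact and nowhere dense if
\(O\notin K\times L\).
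\end{proposition}

\begin{proof}
Take \(z_0=(x_0,y_0)\) with \(x_0\neq X\) and \(y_0\neq Y\), and let
\(\sigma\) be the sign of \(\Phi_O(z_0)\). The compact set \(L-\sigma K\) misses
an open arc \(G\subset\R/\Z\), of length \(2\gamma\) say. Let \(Q\) be a closed
square about \(z_0\) on which \(|x-x_0|<\gamma|x_0-X|\) and \(\Phi_O\) has sign
\(\sigma\).

For \(i,j\geq1\), choose \(0\leq u\leq1/|x_0-X|\) so that
\[
 w=b^jY-\sigma a^iX+\sigma u(x_0-X)
\]
is the midpoint of \(G\) modulo one. If \((x,y)\in Q\cap(K\times L)\) had slope
\(\sigma(a^i+u)/b^j\) from \(O\), then
\[
 b^jy-\sigma a^ix=w+\sigma u(x-x_0).
\]
Modulo one, the left side belongs to \(L-\sigma K\) and the right side to
\(G\). So this slope is omitted. The ratios \(a^i/b^j\) with \(i,j\) arbitrarily
large are dense in \((0,\infty)\), and \(u/b^j\to0\). Hence the compact set
\(\Phi_O(Q\cap(K\times L))\) is nowhere dense.

Countably many such squares cover the complement of the horizontal and vertical
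lines through \(O\), and those lines account for four directions. The image is
therefore meagre. If \(O\notin K\times L\), it is also compact, hence nowhere
dense.
\end{proof}

\section{Additive flattening of slices}\label{sec:flat}

Flattening under repeated convolution is familiar from \cite{Hochman,RS}. We
need a version in which the number of summands is fixed before the small loss
\(\eta\) in \eqref{eq:count} is chosen, and we prove it directly. The count of
subtrees is of Sauer--Shelah type; compare \cite{PST}.

\begin{lemma}[Flattening]\label{lem:flat}
Given an \(s\)-regular family and \(\eps>0\), there are an even integer \(p\)
and a constant \(C\) such that every member \(Z\subset[-R,R]\), \(R\geq1\),
satisfies
\[
 \max_w\#\{(x_1,\ldots,x_p)\in Z^p:x_1+\cdots+x_p=w\}\leq CR^{ps-1+\eps}.
\]
\end{lemma}

\begin{proof}
Fix an integer \(H\geq\max(7,7/\eps)\), and put \(\eta=s/(4H^2)\). Let \(B\) be
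an integer that is large in terms of \(H\), \(\eta\) and \(C_\eta\). Set
\(r=B^5\) and \(p=2r\). After translating and enlarging \(R\) by a bounded
factor, we have \(Z\subset[0,R)\), where \(R=B^\ell\) and \(H\mid\ell\). A
\emph{level-\(j\) cell} is an interval \([iB^{\ell-j},(i+1)B^{\ell-j})\). Each
cell has at most \(M=B^{s+2\eta}\) children meeting \(Z\).

\smallskip
\emph{Finding trees.} For \(S\subset\{1,\ldots,\ell\}\), an \emph{\(S\)-tree}
is a nonempty set of integers in \([0,R)\) with the following property. Inside
each level-\((j-1)\) cell that it meets, it meets exactly one child if
\(j\notin S\), and exactly two nonadjacent children if \(j\in S\). For nonempty
\(V\subset Z\), we claim that
\begin{equation}\label{eq:trees}
 |V|\leq\sum_{S:\ V\text{ contains an }S\text{-tree}}2^{\ell-|S|}M^{|S|}.
\end{equation}
The case \(\ell=0\) is trivial. For the induction, apply the bound in each
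level-one cell, and consider a set \(S'\subset\{2,\ldots,\ell\}\) occurring in
\(k\geq1\) of them. If \(k\leq2\), its total contribution is at most the term
\(S=S'\). If \(3\leq k\leq M\), two of these cells are nonadjacent, and the
contribution is at most the term \(S=S'\cup\{1\}\). This proves
\eqref{eq:trees}.

The right side of \eqref{eq:trees} is at most \(4^\ell M^{\max|S|}\), and
\(4\leq B^\eta\). So every \(V\subset Z\) with \(|V|\geq R^{s-\eta}\) contains
an \(S\)-tree with
\begin{equation}\label{eq:manylevels}
 |S|\geq\frac{s-2\eta}{s+2\eta}\,\ell\geq(1-H^{-2})\ell.
\end{equation}

\smallskip
\emph{Sums from one tree.} Let \(\nu\) be uniform on such a tree, and let
\(U_1,\ldots,U_r\) be independent with law \(\nu\). Divide the levels into
\(\ell/H\) consecutive blocks of length \(H\). By \eqref{eq:manylevels}, a
proportion at least \(1-1/H\) of the blocks lie in \(S\).

Let \(\{j+1,\ldots,j+H\}\) be one of them, and condition on the level-\(j\)
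cells of all the variables. They remain independent. For each \(i\) in the
block, the branching at level \(i\) splits the possible values of any one
variable into pairs at distances \(\Delta\in(B^{\ell-i},B^{\ell-i+1})\). If
\(\frac12B^{i-\ell-2}\leq|\xi|\leq\frac12B^{i-\ell-1}\), then
\[
 |\cos(\pi\xi\Delta)|\leq\cos\bigl(\pi/(2B^2)\bigr)\leq1-B^{-4}.
\]
Put \(L=2rB^{\ell-j-H}\). The conditional characteristic function \(\varphi\) of
\(U_1+\cdots+U_r\) therefore satisfies
\(|\varphi(\xi)|\leq(1-B^{-4})^r\leq e^{-B}\) for
\(\frac12B^{j-\ell-1}\leq|\xi|\leq1/L\). By Esseen's concentration inequality,
the conditional probability that the sum is within \(L\) of \(w\) is at most
\begin{equation}\label{eq:block}
 C_1L\int_{|\xi|\leq1/L}|\varphi(\xi)|\,d\xi
 \leq C_1\bigl(2B^{4-H}+2e^{-B}\bigr)\leq B^{5-H},
\end{equation}
where \(C_1\) is absolute.

Let \(E_j\) be the event that the left endpoints of the \(r\) level-\(j\) cells
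have sum within \(rB^{\ell-j}\) of \(w\). If \(U_1+\cdots+U_r=w\), then every
\(E_j\) occurs. The event \(E_{j+H}\) is determined at level \(j+H\), and its
conditional probability is bounded by \eqref{eq:block}. Multiplying over the
blocks contained in \(S\) gives \(\max_w\nu^{*r}(w)\leq R^{-1+6/H}\). Hence
\[
 \|\widehat\nu\|_{L^p[0,1]}^p=\sum_w\nu^{*r}(w)^2\leq R^{-1+6/H}.
\]

\smallskip
\emph{Conclusion.} Remove trees satisfying \eqref{eq:manylevels} from \(Z\)
until fewer than \(R^{s-\eta}\) points remain. The triangle inequality gives
\[
 \|\widehat{1_Z}\|_{L^p[0,1]}\leq R^{s-\eta}+|Z|\,R^{(-1+6/H)/p}.
\]
Here \(\eta\geq1/p\). Regularity, used now with exponent \(1/(pH)\), gives
\(|Z|\leq CR^{s+1/(pH)}\). Thus
\(\int_0^1|\widehat{1_Z}|^p\leq CR^{ps-1+7/H}\), and this integral bounds the
number of representations of every \(w\).
\end{proof}

\section{High moments and uniform decay}\label{sec:moments}

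Define the transfer operator \(T_\rho\) and its powers by
\[
 T_\rho^Nh(t)=A^{-Ns}\sum_{\omega\in\Omega_N}h(A^Nt-\pi_\rho\omega).
\]
Fix a Schwartz function \(\psi\) with
\(\widehat\psi\in C_c^\infty(\R\setminus\{0\})\), and put
\[
 F_N(\rho,t)=T_\rho^N\psi(t),\qquad \dot F_N=A^{-N}\partial_\rho F_N.
\]
As functions of \(t\), both have spectrum in
\(A^N\operatorname{supp}\widehat\psi\).

Fix \(\rho_*\) and let \(M=2(2+|\rho_*|)\). If \(|\rho-\rho_*|\leq1\) and
\(|t|>M\), then \(|A^Nt-\pi_\rho\omega|\geq A^N|t|/2\) on \(\Omega_N\). Hence,
in this region,
\begin{equation}\label{eq:tail}
 \bigl|(A^{-N}\partial_\rho)^i(A^{-N}\partial_t)^jF_N\bigr|
 \leq C_\psi A^{-2N}|t|^{-3}\qquad(0\leq i,j\leq1).
\end{equation}

\begin{proposition}[Moment bound]\label{prop:moment}
Let \(\rho_*\in\cD\) and \(0<\eps<1/3\). There are \(q\geq2\), an open interval
\(I\ni\rho_*\), and \(C'\) such that
\[
 \sum_{J\in\mathcal J}\ \sup_{\rho\in J}\|F_N(\rho,\cdot)\|_q^q
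 \leq C'A^{3\eps N}
\]
whenever \(N\) is large and \(\mathcal J\) is a partition of \(I\) into
intervals with lengths in \([A^{-N},2A^{-N}]\).
\end{proposition}

\begin{proof}
Choose \(\Lambda\geq1\) so that \(\Lambda^{-1}\leq|\xi|\leq\Lambda\) on the
spectrum of \(\psi\). Apply Lemmas~\ref{lem:slices} and~\ref{lem:flat} to the
slices \(W_k(\rho_*,v,M+1)\) to obtain \(p\), and put \(q=2p\). Let \(R=A^k\),
where \(k\) will be a large constant, and let
\(I=(\rho_*-1/R,\rho_*+1/R)\).

A finite partition of unity on the Fourier side lets us assume that the
spectrum of \(\psi\) lies in
\[
 \Sigma=[\xi_0-R^{-4},\xi_0+R^{-4}],\qquad\Lambda^{-1}\leq|\xi_0|\leq\Lambda.
\]
Below, \(C\) is independent of \(R\), \(N\), \(\xi_0\) and the chosen piece of
\(\psi\). The constant \(C_R\) need only be independent of \(N\). Put
\(\theta=R^{(-1+2\eps)/q}\).

\smallskip
\emph{Step 1: exponential sums over a slice.} Let \(\rho_0\in\overline I\) and
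\(W=W_k(\rho_0,v,M)\). Then \(W\subset W_k(\rho_*,v,M+1)\). We claim that, for
all complex \(u_\omega\),
\begin{equation}\label{eq:sieve}
 \int_0^2\Bigl|\sum_{\omega\in W}u_\omega e(\xi_0\beta x)\Bigr|^qd\beta
 \leq CR^{(q-1)s-1+2\eps}\sum_{\omega\in W}|u_\omega|^q.
\end{equation}
Majorize \(1_{[0,2]}\) by a fixed nonnegative integrable function with spectrum
in \([-1,1]\), and expand the power \(2p\). Two \(p\)-tuples from \(W\) interact
only if the sums of their first coordinates differ by at most \(\Lambda\). By
the two lemmas, each tuple interacts with at most \(CR^{ps-1+\eps}\) tuples.
Using \(2|uu'|\leq|u|^2+|u'|^2\), we bound the integral by
\[
 CR^{ps-1+\eps}\Bigl(\sum_W|u_\omega|^2\Bigr)^p
 \leq CR^{ps-1+\eps}\,|W|^{p-1}\sum_W|u_\omega|^q.
\]
Now \eqref{eq:count}, with \(\eta=\eps/p\), proves \eqref{eq:sieve}.

\smallskip
\emph{Step 2: one block of slope digits.} For any functions \(h_\omega\) and
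numbers \(v_\omega\), the triangle inequality gives
\begin{equation}\label{eq:trivial}
 \Bigl\|R^{-s}\sum_{\omega\in\Omega_k}h_\omega(R\,\cdot-v_\omega)\Bigr\|_q
 \leq R^{1-1/q}\max_\omega\|h_\omega\|_q.
\end{equation}
Given constants \(|\gamma_\omega|\leq1\), define
\[
 S_\rho h(t)=R^{-s}\sum_{\omega\in\Omega_k}\gamma_\omega\,h(Rt-\pi_\rho\omega).
\]
Let \(N\geq k\), let \(J\subset I\) have length in \([A^{-N},2A^{-N}]\), and let
\(h\) be a Schwartz function with spectrum in \(A^N\Sigma\). We claim that
\begin{equation}\label{eq:onestep}
 \Bigl(\frac1{|J|}\int_J\|S_\rho h\|_q^q\,d\rho\Bigr)^{1/q}
 \leq C\theta\|h\|_q+R\,\|h\|_{L^q(|t|>M)}.
\end{equation}

Write \(\rho=\rho_0+A^{-N}\beta\), where \(\rho_0\) is the left endpoint of
\(J\) and \(0\leq\beta\leq2\). Then
\(Rt-\pi_\rho\omega=Rt-\pi_{\rho_0}\omega+A^{-N}\beta x\), with \(|x|\leq R\).
Bernstein's inequality for \(e(-A^N\xi_0t)h(t)\) yields
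\[
 \|h(\cdot+A^{-N}\beta x)-e(\xi_0\beta x)h\|_q\leq4\pi R^{-3}\|h\|_q.
\]
By \eqref{eq:trivial}, up to an \(L^q\) error of \(4\pi R^{-2}\|h\|_q\), we may
replace \(S_\rho h(t)\) by
\[
 R^{-s}\sum_{\omega\in\Omega_k}\gamma_\omega\,e(\xi_0\beta x)\,
 h(Rt-\pi_{\rho_0}\omega).
\]
Again by \eqref{eq:trivial}, the part of \(h\) outside \([-M,M]\) contributes at
most the last term of \eqref{eq:onestep}. What remains is a sum over
\(W_k(\rho_0,Rt,M)\). Apply \eqref{eq:sieve} for each \(t\), and integrate in
\(t\). The result is at most
\[
 CR^{-qs}R^{(q-1)s-1+2\eps}\sum_{\omega\in\Omega_k}
 \int|h(Rt-\pi_{\rho_0}\omega)|^q\,dt
 =CR^{-1+2\eps}\|h\|_q^q.
\]
This proves \eqref{eq:onestep}.

\smallskip
\emph{Step 3: iteration.} Let \(\|\cdot\|\) be the norm of \(L^q(I\times\R)\).
Take \(g=F_N\) or \(g=A^{-N}\partial_tF_N\), and write
\(g_\rho=g(\rho,\cdot)\) and \(\dot g=A^{-N}\partial_\rho g\). For
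\(\rho\in J\), apply \eqref{eq:sobolev} to \(\rho'\mapsto S_\rho g_{\rho'}(t)\):
\[
 |S_\rho g_\rho(t)|\leq\frac1{|J|}\int_J
 \bigl(|S_\rho g_{\rho'}(t)|+2|S_\rho\dot g_{\rho'}(t)|\bigr)\,d\rho'.
\]
On the right, the functions \(g_{\rho'}\) and \(\dot g_{\rho'}\) do not depend
on \(\rho\). So Minkowski's inequality allows us to use \eqref{eq:onestep} for
each \(\rho'\). Applying Jensen's inequality in \(\rho'\), summing over a
partition of \(I\), and using \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:unfreeze}
 \|S_\rho g_\rho\|\leq C\theta\bigl(\|g\|+\|\dot g\|\bigr)+C_RA^{-2N}.
\end{equation}

Put \(\mathcal N_N=\|F_N\|+\|\dot F_N\|\). Bernstein's inequality gives
\(\|g\|+\|\dot g\|\leq C\mathcal N_N\) for both choices of \(g\). We have
\begin{align*}
 F_{N+k}(\rho,t)&=R^{-s}\sum_{\omega\in\Omega_k}F_N(\rho,Rt-\pi_\rho\omega),\\
 \dot F_{N+k}(\rho,t)&=R^{-s}\sum_{\omega\in\Omega_k}
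 \Bigl[\frac xR\,A^{-N}\partial_tF_N+\frac1R\,\dot F_N\Bigr]
 (\rho,Rt-\pi_\rho\omega).
\end{align*}
By \eqref{eq:trivial}, the term containing \(\dot F_N\) has norm at most
\(R^{-1/q}\|\dot F_N\|\leq\theta\|\dot F_N\|\). The other two terms are bounded
by \eqref{eq:unfreeze}, with \(\gamma_\omega=1\) and \(\gamma_\omega=x/R\).
Hence
\[
 \mathcal N_{N+k}\leq C\theta\,\mathcal N_N+C_RA^{-2N}\qquad(N\geq k).
\]
Now fix \(k\) so large that \(C\leq R^{\eps/q}\). Iteration gives
\(\mathcal N_N\leq C_RA^{N(-1+3\eps)/q}\). By \eqref{eq:sobolev}, the sum in the
proposition is at most \(CA^N\mathcal N_N^q\).
\end{proof}

Together with \eqref{eq:sampling}, this bound only just fails to give decay in
the supremum norm. The missing factor comes from the many separated points at
which \(T_\rho^j\) samples its argument.

\begin{proposition}[Uniform decay]\label{prop:decay}
There is a set \(\cE_\psi\) with \(\Hd\cE_\psi\leq1-s/20\) such that, for each
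\(\rho\notin\cE_\psi\), there are \(c,C>0\) with
\[
 \|T_\rho^N\psi\|_\infty\leq CA^{-cN}\qquad(N\geq0).
\]
\end{proposition}

\begin{proof}
Take \(3\eps=s/20\), and cover \(\cD\) by countably many intervals \(I\) from
Proposition~\ref{prop:moment}, each with its own \(q\). Within one \(I\), the
inequality
\begin{equation}\label{eq:good}
 \|F_N(\rho,\cdot)\|_q^q\leq A^{-N(1-s/10)}
\end{equation}
holds outside \(O(A^{N(1-s/20)})\) intervals of length at most \(2A^{-N}\). The
slopes at which it fails infinitely often therefore have dimension at most
\(1-s/20\). Let \(\cE_\psi\) be the union of these sets and
\(\R\setminus\cD_8\). By \eqref{eq:dioph}, it has the stated dimension.

Fix \(\rho\notin\cE_\psi\), with a corresponding \(I\) and \(q\). For large
\(N\), put \(j=\lfloor N/9\rfloor\) and \(N'=N-j\), so that
\(8j\leq N'\leq8j+8\). Then
\[
 F_N(\rho,t)=A^{-js}\sum_{\omega\in\Omega_j}F_{N'}(\rho,t_\omega),
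 \qquad t_\omega=A^jt-\pi_\rho\omega.
\]
By \eqref{eq:tail}, the terms outside \(W=W_j(\rho,A^jt,M)\) contribute
\(O(A^{j-2N'})\). Since \(\rho\in\cD_8\), the points \(t_\omega\) are
\(cA^{-N'}\)-separated. Thus \eqref{eq:sampling} and \eqref{eq:good} give
\[
 \sum_{\omega\in W}|F_{N'}(\rho,t_\omega)|^q\leq CA^{N's/10}\leq CA^{4js/5}.
\]
By H\"older's inequality and \eqref{eq:count}, the terms in \(W\) contribute at
most
\[
 CA^{-js}A^{j(s+\eta)(1-1/q)}A^{4js/(5q)}\leq CA^{j\eta-js/(5q)},
\]
uniformly in \(t\). Choose \(\eta=s/(10q)\).
\end{proof}

\section{Continuous densities and stable intervals}\label{sec:stable}

For a function \(h\) and \(j\in\Z\), write \(h_j(t)=A^jh(A^jt)\). Choose an even
Schwartz function \(\phi\) whose Fourier transform is compactly supported and
equals one near zero. Put \(\psi=\phi_1-\phi\), so that
\(\psi_j=\phi_{j+1}-\phi_j\).

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
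Let \(\cE=\bigcup_{j\in\Z}\cE_{\psi_j}\), and fix \(\rho\notin\cE\).

\smallskip
\emph{The density.} The function \(\mu_\rho*\psi_N\) is the convolution of
\(T_\rho^N\psi\) with a rescaled copy of \(\mu_\rho\). It is therefore
\(O(A^{-cN})\), and its derivative is \(O(A^{(1-c)N})\) by Bernstein's
inequality. The expansion
\[
 \mu_\rho=\mu_\rho*\phi+\sum_{N\geq0}\mu_\rho*\psi_N
\]
gives a H\"older continuous density \(f\). This proves (i). The density has
compact support, and self-similarity reads \(T_\rho f=f\).

\smallskip
\emph{Equidistribution.} We show that
\begin{equation}\label{eq:equi}
 T_\rho^Nh\longrightarrow\Bigl(\int h\Bigr)f
 \quad\text{uniformly, for every }h\in C_c(\R).
\end{equation}
After subtracting a multiple of \(f\), we may assume \(\int h=0\). Put
\(\|h\|_*=\sum_{i\in\Z}\sup_{[i,i+1]}|h|\). Since \(f\) is bounded,
\eqref{eq:count} holds with \(\eta=0\). Hence
\(\|T_\rho^Ng\|_\infty\leq C\|g\|_*\) for all \(N\) and \(g\).

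As \(\ell\to\infty\), we have \(\|h-h*\phi_\ell\|_*\to0\). Also \(h=g'\) with
\(g\in C_c(\R)\), so
\(\|h*\phi_{-\ell}\|_*\leq2\|g\|_*\|(\phi_{-\ell})'\|_1\to0\). Thus the finite
sums \(\sum_{j=-\ell}^{\ell-1}h*\psi_j\) approximate \(h\) in this norm. For
each fixed \(j\),
\[
 \|T_\rho^N(h*\psi_j)\|_\infty=\|(T_\rho^N\psi_j)*h_N\|_\infty
 \leq\|h\|_1\|T_\rho^N\psi_j\|_\infty\longrightarrow0.
\]
This proves \eqref{eq:equi}.

\smallskip
\emph{Recurrence.} The last step follows the recurrent compact set criterion of
\cite{MY}. The compact set \(\cK=\{f\geq\frac12\max f\}\) has nonempty interior.
Choose \(h\in C_c(\R)\), with \(h\geq0\) and \(\int h=1\), and choose
\(\gamma>0\), so that the \(\gamma\)-neighbourhood of
\(\operatorname{supp}h\) lies in \(\cK\). By \eqref{eq:equi}, there is \(k\geq1\)
with \(T_\rho^kh>0\) on \(\cK\). Therefore
\begin{equation}\label{eq:recurrent}
 \text{for each }t\in\cK\text{ there is }\omega\in\Omega_k
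 \text{ with }A^kt-\pi_\rho\omega\in\operatorname{supp}h.
\end{equation}

Let \(z\in A^{-N}\Omega_N\), and suppose that
\begin{equation}\label{eq:gradient}
 |\nabla\Phi-(-\rho,1)|<\gamma A^{-k}
 \quad\text{on the closed disc of radius \(A^{-N}\) about \(z\)}.
\end{equation}
Take any \(v\) with \(t=A^N(v-\Phi(z))\in\cK\). Choose \(\omega\) by
\eqref{eq:recurrent}, and put \(z'=z+A^{-N-k}\omega\). By the mean value
theorem, \(A^{N+k}(v-\Phi(z'))\) is within \(\gamma\) of
\(A^kt-\pi_\rho\omega\), so it again belongs to \(\cK\). The disc of radius
\(A^{-N-k}\) about \(z'\) lies in the previous disc, so the step can be
repeated. The centres converge to a point of \(z+A^{-N}P\) at which \(\Phi=v\).
Hence
\[
 \Phi(z+A^{-N}P)\supset\Phi(z)+A^{-N}\cK.
\]
For (ii), take \(N=0\), \(z=0\), and \(\Phi=\pi_{\rho'}\) with
\(|\rho'-\rho|<\gamma A^{-k}\). For (iii), multiply \(\Phi\) by a constant so
that \(\nabla\Phi(z_0)=(-\rho,1)\). Every sufficiently deep cylinder containing
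\(z_0\) then lies in \(V\) and satisfies \eqref{eq:gradient}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Consider the functions \(\Phi_O(z)\), \(|z-O|\) and \(xy\). Away from finitely
many lines, their gradients are nonzero multiples of \((-\rho,1)\), where
\(\rho\) is respectively
\[
 \Phi_O(z),\qquad-1/\Phi_O(z),\qquad-\Phi_{(0,0)}(z).
\]
Negation and inversion preserve Hausdorff dimension. In each case,
Lemma~\ref{lem:visible} gives such a point \(z\in P\) with \(\rho\notin\cE\), and
Theorem~\ref{thm:stable}(iii) applies. For \(\Phi_O\), choose the neighbourhood
on one side of \(x=X\), so that an interval of slopes gives an arc of
directions.
\end{proof}

\section{Lengths and the classification}\label{sec:length}

Now let \(P=K_{a,D}\times K_{b,D'}\), of dimension \(d\), and let \(\mu\) be the
product of the natural measures. An \emph{\((i,j)\)-cylinder} is the product of
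a level-\(i\) cylinder of the first factor and a level-\(j\) cylinder of the
second.

If the bases are independent and \(d>1\), then \eqref{eq:frostman} holds for
this \(\mu\), uniformly for \(\rho\) in compact subsets of
\(\R\setminus\{0\}\) \cite[Theorem~1.11, Lemma~1.7 and \S7]{Sh}. We combine this
with renormalization of \(L^1\) norms of frequency pieces, a device used for
linear projections in \cite{ARW,JS}.

\begin{proposition}[Positive length]\label{prop:length}
If \(\log a/\log b\notin\Q\) and \(d>1\), then \(\Pi_O(P)\) has positive length
for every \(O\).
\end{proposition}

\begin{proof}
Pass to a cylinder and rescale the two axes. We may then assume that the convex
hull of \(P\) misses the horizontal and vertical lines through \(O\). Put
\(\nu=\Phi_O\mu\). As in \eqref{eq:radial}, we have
\(\nu(B(\rho,\delta))\leq C_\eta\delta^{1-\eta}\) for all \(\rho\).

Take \(\psi\) from Section~\ref{sec:stable} with \(A=2\), and write
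\(\psi^\lambda(t)=\lambda\psi(\lambda t)\). It suffices to prove
\(\|\nu*\psi^{\lambda^3}\|_1=O(\lambda^{-c})\) for some \(c>0\). The frequency
expansion of \(\nu\) then converges in \(L^1\), so \(\nu\) is absolutely
continuous.

Split \(\mu\) over the \((i,j)\)-cylinders \(Q\), where
\(a^i\asymp b^j\asymp\lambda^2\), and put \(\kappa=b^j/a^i\). Choose
\(z_Q\in Q\), and let \(\rho_Q=\Phi_O(z_Q)\). On \(Q\), the map \(\Phi_O\)
differs from its linearization at \(z_Q\) by \(O(\lambda^{-4})\). Since the
derivative of \(\psi^{\lambda^3}\) has \(L^1\) norm \(O(\lambda^3)\), rescaling
each cylinder gives
\[
 \|\nu*\psi^{\lambda^3}\|_1\leq
 \sum_Q\mu(Q)\,\|\mu_{\kappa\rho_Q}*\psi^{\lambda_Q}\|_1+O(\lambda^{-1}),
 \qquad\lambda_Q\asymp\lambda.
\]
The measures \(\mu_{\kappa\rho_Q}\) have uniformly bounded supports. So each
\(L^1\) norm is at most a constant times the \(L^2\) norm, plus
\(O(\lambda^{-1})\). By Cauchy--Schwarz and Plancherel, it remains to bound
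\begin{equation}\label{eq:energy}
 \sum_Q\mu(Q)\int_{|\xi|\asymp\lambda}
 |\widehat\mu(-\kappa\rho_Q\xi,\xi)|^2\,d\xi.
\end{equation}
This is the integral of \(|\widehat\mu|^2\) against a measure supported in a
disc of radius \(O(\lambda)\). By the Frostman bound for \(\nu\), that measure
gives mass \(O(\lambda^{-1+\eta})\) to every unit square. If
\(\chi\in C_c^\infty(\R^2)\) equals one on \(P\), then
\(|\widehat\mu|^2\leq C|\widehat\mu|^2*|\widehat\chi|\). Also
\(\mu(B(z,\delta))\leq C\delta^d\), so
\(\int_{|\zeta|\leq r}|\widehat\mu|^2\leq Cr^{2-d}\) for \(r\geq1\). Hence
\eqref{eq:energy} is \(O(\lambda^{1-d+\eta})\). Take \(\eta<d-1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (ii) with dependent bases, write both factors in a common base. The product
is then homothetic, and Corollary~\ref{cor:all} applies. The case
\(c_a+c_b\geq1\) is \cite[Theorem~1.1(i)]{Yuuki}.

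For (iii), each of \(K_{b,n}\pm K_{a,m}\) lies in an interval of length
\(c_a+c_b<1\). Apply Propositions~\ref{prop:obstruction} and~\ref{prop:length}.

Part (i) is immediate for \(d<1\), because radial projection is locally
Lipschitz away from \(O\). Let \(d=1\). For dependent bases the result is due to
Simon and Solomyak \cite{SiS}. The following argument, in the same spirit,
covers all bases.

The set \(P\) has finite one-dimensional Hausdorff measure and two null
coordinate projections, so it is purely unrectifiable. By Besicovitch's theorem
\cite[Theorem~18.1]{Mattila}, \(|\pi_\rho P|=0\) for almost every \(\rho\).
Choose increasing sequences \(i_k,j_k\) with \(b^{j_k}/a^{i_k}\to1\). Suppose
that \(z=(x,y)\in P\), \(x\neq X\), and that \(\rho=\Phi_O(z)\) satisfies
\(|\pi_\rho P|=0\). Let \(Q_k\) be the \((i_k,j_k)\)-cylinder containing \(z\).
By linearization, \(\Phi_O(Q_k)\) lies within \(o(b^{-j_k})\) of a translate of
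\(b^{-j_k}(x-X)^{-1}\pi_\rho P\). Since \(\pi_\rho P\) is compact and null,
\[
 |\Phi_O(Q_k)|=o(b^{-j_k})=o(\mu(Q_k)).
\]
Cylinders from these generations are nested or disjoint. For any \(\eps>0\), the
maximal ones with \(|\Phi_O(Q)|\leq\eps\mu(Q)\) cover all such \(z\), and their
images have total length at most \(\eps\). The directions of the remaining
points form a null set.
\end{proof}

\section{Discussion}

Dependent and independent bases differ in how the slope changes under
magnification. With a common contraction ratio, a good slope stays the same at
every scale, and the finite condition \eqref{eq:recurrent} can be reused
indefinitely. With independent bases, the rescaled slopes are dense, and every
range of directions eventually meets the resonance of
Section~\ref{sec:modular}. The results have the following limits.

\begin{itemize}
\item The word ``meagre'' in Theorem~\ref{thm:main}(iii) cannot be replaced by
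``nowhere dense'' for all \(O\in P\). From the origin one sees every slope
\(a^i/b^j\) with \(i,j\geq1\), and these are dense in \((0,\infty)\).
\item For dependent bases, Corollary~\ref{cor:all} allows arbitrary digit sets.
For independent bases and nonconsecutive digits,
Proposition~\ref{prop:obstruction} gives only a sufficient condition for empty
interior. We do not classify that case.
\item The dimension bound for \(\cE\) has not been optimized. We do not prove
that every irrational slope gives an interval, nor that typical projections
have continuous densities when the bases are independent. Both are conjectured
in \cite{YuAC}.
\item Products of three or more sets are not treated.
\end{itemize}

\begingroup
\footnotesize
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{ARW}
A.~Algom, F.~Rodriguez Hertz and Z.~Wang,
\emph{Absolutely continuous convolutions and projections of fractal measures},
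arXiv:2609.36035 (2026).

\bibitem{Astels}
S.~Astels,
\emph{Cantor sets and numbers with restricted partial quotients},
Trans. Amer. Math. Soc. \textbf{352} (2000), 133--170.

\bibitem{BY}
A.~Banaji and H.~Yu,
\emph{Fourier transform of nonlinear images of self-similar measures:
quantitative aspects}, arXiv:2503.07508.

\bibitem{Hochman}
M.~Hochman,
\emph{On self-similar sets with overlaps and inverse theorems for entropy},
Ann. of Math. \textbf{180} (2014), 773--822.

\bibitem{JS}
X.~Jin and T.~Sahlsten,
\emph{Absolute continuity of projections and dimension conservation for
self-similar sets and measures}, arXiv:2609.29301 (2026).

\bibitem{Mattila}
P.~Mattila,
\emph{Geometry of Sets and Measures in Euclidean Spaces},
Cambridge University Press, 1995.

\bibitem{MY}
C.~G. Moreira and J.-C. Yoccoz,
\emph{Stable intersections of regular Cantor sets with large Hausdorff
dimensions}, Ann. of Math. \textbf{154} (2001), 45--96.

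\bibitem{PST}
J.~Pach, J.~Solymosi and G.~Tardos,
\emph{Remarks on a Ramsey theory for trees},
Combinatorica \textbf{32} (2012), 473--482.

\bibitem{PSS}
Y.~Peres, W.~Schlag and B.~Solomyak,
\emph{Sixty years of Bernoulli convolutions},
in Fractal Geometry and Stochastics II, Birkh\"auser, 2000, 39--65.

\bibitem{RS}
E.~Rossi and P.~Shmerkin,
\emph{On measures that improve \(L^q\) dimension under convolution},
Rev. Mat. Iberoam. \textbf{36} (2020), 2217--2236.

\bibitem{Sh}
P.~Shmerkin,
\emph{On Furstenberg's intersection conjecture, self-similar measures, and the
\(L^q\) norms of convolutions}, Ann. of Math. \textbf{189} (2019), 319--391.

\bibitem{ShS}
P.~Shmerkin and B.~Solomyak,
\emph{Absolute continuity of self-similar measures, their projections and
convolutions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5125--5151.

\bibitem{SiS}
K.~Simon and B.~Solomyak,
\emph{Visibility for self-similar sets of dimension one in the plane},
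Real Anal. Exchange \textbf{32} (2006/07), 67--78.

\bibitem{Tak}
Y.~Takahashi,
\emph{Sums of two homogeneous Cantor sets},
Trans. Amer. Math. Soc. \textbf{372} (2019), 1817--1832.

\bibitem{YuRadial}
H.~Yu,
\emph{Fractal projections with an application in number theory},
Ergodic Theory Dynam. Systems \textbf{43} (2023), 1760--1784.

\bibitem{YuAC}
H.~Yu,
\emph{On the absolute continuity of radial and linear projections of missing
digits measures}, arXiv:2309.01298 (2023).

\bibitem{Yuuki}
M.~Yuuki,
\emph{A thickness boundary and modular obstructions for two-set radial
projections}, arXiv:2609.03400 (2026).

\end{thebibliography}
\endgroup
\end{document}
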